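# The Odds Ratio of a Dichotomized Normal Distribution Is Smallest at the Medians

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cutting a bivariate normal distribution at two thresholds produces a $2\times2$ table whose odds ratio depends on the thresholds as well as on the correlation $\rho$. Numerical tables going back to the dispute between Pearson and Yule suggest that, for positive $\rho$, the odds ratio is smallest when both variables are cut at their medians. We prove this for all $0<\rho<1$ and all thresholds, and show that the median split is the only stationary point of the odds ratio. The result determines exactly which tetrachoric correlations are compatible with a given odds ratio. Pearson's cosine formula is the best possible upper bound, and Yule's $Q$ exceeds tetrachoric correlation in absolute value in every table with positive entries and nonzero dependence. Moreover, the normal copula dominates the Plackett copula that matches it at the medians. We complement this lower bound on the normal copula by proving an upper bound on its diagonal conjectured by Meyer.

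## 1 Introduction

There are two classical ways to summarize the dependence in a $2\times2$ table. One regards the table as a dichotomized bivariate normal distribution and reports the latent correlation, known as tetrachoric correlation. The other reports the odds ratio $OR$ or a transformation of it such as Yule's $Q$. Applied researchers often have to pass from the second summary to the first, for instance because a study reports only an odds ratio. The traditional tool is Pearson's cosine formula,
$$\rho\approx\cos\Big(\frac{\pi}{1+\sqrt{OR}}\Big).\tag{1}$$
It is exact when both margins equal $1/2$. For other margins, its error has been studied numerically. In this paper, we show that the error always has the same sign and we determine its exact range.

### 1.1 Motivating Example

Let $(Z_1,Z_2)$ be standard bivariate normal with correlation $\rho=1/\sqrt2\approx0.707$. We cut $Z_2$ at its median and $Z_1$ at a threshold $a$ that is exceeded with probability $p$. In this special case, $\mathbb P(Z_2\le0\mid Z_1=z)=\Phi(-z)$. Hence $\mathbb P(Z_1>a,Z_2\le0)=p^2/2$, which yields
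$$OR=1+\frac{2}{p(1-p)}.$$

| $p$ | odds ratio | Yule's $Q$ | cosine formula | true $\rho$ |
|---|---|---|---|---|
| 0.50 | 9.0 | 0.800 | 0.707 | 0.707 |
| 0.20 | 13.5 | 0.862 | 0.783 | 0.707 |
| 0.05 | 43.1 | 0.955 | 0.915 | 0.707 |
| 0.01 | 203.0 | 0.990 | 0.979 | 0.707 |

*Table 1: Four dichotomizations of the same normal distribution.*

Table 1 shows that the odds ratio grows as the threshold leaves the median, so that (1) overstates the correlation. For general correlations and thresholds there is no such closed form. Moving the thresholds changes the numerator and the denominator of the odds ratio at the same time, and it is not clear which change prevails. We demonstrate that the pattern in Table 1 nevertheless has no exceptions.

### 1.2 Plan of the Paper

Section 2 introduces the setting and two lemmas on Owen's $T$-function. Section 3 contains the main result, Theorem 3.1. Its proof rests on an identity that confines the stationary points of the odds ratio to four straight lines. On these lines, the cell probabilities reduce to a single value of Owen's function, and one elementary inequality excludes every point except the origin.

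Section 4 draws the consequences for tetrachoric correlation, Yule's coefficients and the Plackett copula, and examines the role of normality. Section 5 proves Meyer's conjecture. Section 6 concludes. All proofs are in the Appendix.

### 1.3 Literature

Tetrachoric correlation and the cosine formula are due to Pearson (1900), and the exact formula at the medians to Sheppard (1899). The coefficients based on the odds ratio were introduced by Yule (1900, 1912). Pearson and Heron (1913) computed these coefficients for normal distributions cut at various points and used their dependence on the cut as an argument against them. Plackett (1965) constructed the distributions whose odds ratio does not depend on the cut. He, Mardia (1967) and Mosteller (1968) compared them with the normal distribution.

Conversion formulas were examined by Castellan (1966), and further ones were proposed by Digby (1983), Edwards and Edwards (1984) and Bonett and Price (2005). The minimality of the median split belongs to the numerical folklore of this literature. We are not aware of a formal conjecture or of a proof for general thresholds.

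Rigorous bounds on the bivariate normal distribution function are given by Willink (2004) and Meyer (2009). The latter surveys the area and states the conjecture that we prove in Section 5. Our tools are classical: the function and the reduction formulas of Owen (1956), and the bound on the derivative of the normal hazard rate of Sampford (1953). We rederive the instances that we need.

## 2 Dichotomized Normal Distributions

### 2.1 Setup

Denote the standard normal density and distribution function by $\varphi$ and $\Phi$, and put
$$e(x):=2\Phi(x)-1,\qquad V(x):=\Phi(x)\Phi(-x)=\frac{1-e(x)^2}{4}.$$
Let $(Z_1,Z_2)$ be standard bivariate normal with correlation $\rho$. For thresholds $a,b\in\mathbb R$, consider the events $A=\{Z_1\le a\}$ and $B=\{Z_2\le b\}$, with probabilities $u=\Phi(a)$ and $v=\Phi(b)$. Then $\mathbb P(A\cap B)=C_\rho(u,v)$, where $C_\rho$ is the normal copula. Table 2 fixes the notation for the cells.

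| | $B$ | $\overline B$ | |
|---|---|---|---|
| $A$ | $p_{11}=C_\rho(u,v)$ | $p_{10}=u-p_{11}$ | $u$ |
| $\overline A$ | $p_{01}=v-p_{11}$ | $p_{00}=1-u-v+p_{11}$ | $1-u$ |
| | $v$ | $1-v$ | $1$ |

*Table 2: The table induced by the thresholds $a$ and $b$.*

As $\rho$ runs through $(-1,1)$, the value $C_\rho(u,v)$ increases strictly and continuously between the Fréchet–Hoeffding bounds $\max(0,u+v-1)$ and $\min(u,v)$; see, e.g., Meyer (2009, Section 2). Thus every $2\times2$ probability table with positive entries arises from exactly one triple $(a,b,\rho)$.

**Definition 2.1** (Odds Ratio and Tetrachoric Correlation). For a table with positive entries, the odds ratio is $OR:=p_{11}p_{00}/(p_{10}p_{01})$. The tetrachoric correlation $TC$ is the value of $\rho$ that generates the table.

For fixed $\rho$, we write $OR(a,b)$ for the odds ratio as a function of the thresholds. It is smooth and satisfies
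$$OR(a,b)=OR(b,a)=OR(-a,-b).\tag{2}$$
Replacing $Z_2$ by $-Z_2$ and $b$ by $-b$ changes the sign of $\rho$ and inverts the odds ratio. For $\rho=0$, the odds ratio is identically 1. We therefore assume $0<\rho<1$ from now on and set
$$s:=\sqrt{1-\rho^2},\qquad t:=\sqrt{\frac{1-\rho}{1+\rho}},\qquad k:=\frac{\rho}{1+s}=\frac{1-s}{\rho},\qquad \tau:=\frac2\pi\arcsin\rho .$$
All four numbers lie in $(0,1)$. Sheppard's formula $C_\rho(1/2,1/2)=(1+\tau)/4$ gives the odds ratio of the median split,
$$\psi_\rho:=OR(0,0)=\Big(\frac{1+\tau}{1-\tau}\Big)^2=\Big(\frac{\pi}{\arccos\rho}-1\Big)^2.\tag{3}$$
Solving (3) for $\rho$ yields (1).

### 2.2 Owen's Function

Owen's function is defined by
$$T(x,c):=\frac1{2\pi}\int_0^c\frac{\exp\big(-x^2(1+z^2)/2\big)}{1+z^2}\,dz .$$
Differentiation under the integral gives
$$\frac{\partial}{\partial x}\,2T(x,c)=-\varphi(x)\,e(cx),\qquad \lim_{x\to\infty}T(x,c)=0.\tag{4}$$
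Since $V'(x)=-\varphi(x)e(x)$ and $V$ vanishes at infinity, it follows that
$$V(x)=2T(x,1).\tag{5}$$
We need two properties of these functions.

**Lemma 2.2** (Log-Convexity). *The function $\xi\mapsto\log V(\sqrt\xi)$ is strictly convex on $[0,\infty)$.*

**Lemma 2.3** (Comparison of Two Ratios). *For $x>0$ and $0<c<1$, let*
$$E(x,c):=\frac{e(cx)}{e(x)},\qquad N(x,c):=\frac{T(x,c)}{T(x,1)}.$$
*Then*
$$E(x,c)<N(x,c)<\frac{2E(x,c)}{1+E(x,c)}.$$

The first lemma locates the possible stationary points of the odds ratio. The two inequalities in the second lemma then rule them out.

## 3 The Odds Ratio as a Function of the Thresholds

### 3.1 Main Result

**Theorem 3.1** (Minimality of the Median Split). *Let $0<\rho<1$.*

*(i) The origin is the only stationary point of $OR(a,b)$.*

*(ii) For all $a,b\in\mathbb R$,*
$$OR(a,b)\ge\Big(\frac{\pi}{\arccos\rho}-1\Big)^2,$$
*with equality if and only if $a=b=0$.*

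*(iii) The functions $a\mapsto OR(a,a)$ and $a\mapsto OR(a,-a)$ are strictly increasing on $[0,\infty)$.*

*(iv) The range of $OR(a,b)$ is $[\psi_\rho,\infty)$.*

Part (ii) says that no choice of thresholds makes the dependence look weaker, on the odds ratio scale, than the median split does. Part (i) is stronger, since it also excludes secondary minima, local maxima and saddle points. The first half of (iii) covers two events of equal probability, such as the occurrence of a disease in two relatives. At a fixed latent correlation, their odds ratio increases as their common probability moves away from $1/2$.

### 3.2 Steps of the Proof

The theorem follows from three propositions. By (2), it suffices to consider the sector $a\ge|b|$. The first proposition shows that the odds ratio tends to infinity with the thresholds, so that its minimum is attained.

**Proposition 3.2** (Growth). *For $a\ge|b|$, it holds that*
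$$\log OR(a,b)\ge\frac4{\sqrt{2\pi}}\cdot\frac{\rho+s-1}{s}\,a,$$
*and the coefficient of $a$ is positive.*

The second proposition reduces the problem from two dimensions to one.

**Proposition 3.3** (Location of Stationary Points). *If $(a,b)$ is a stationary point of $OR$ with $a\ge|b|$ and $a>0$, then $b\in\{a,-a,ka\}$.*

The reason is that the cell probabilities can be eliminated from the two first-order conditions. What remains is the identity
$$V(a)\,V\Big(\frac{b-\rho a}{s}\Big)=V(b)\,V\Big(\frac{a-\rho b}{s}\Big),\tag{6}$$
which involves only univariate normal probabilities. The squares of the two arguments have the same sum on both sides. By Lemma 2.2, they must then agree up to order.

The third proposition exhibits a nonzero derivative at each remaining candidate.

**Proposition 3.4** (Derivatives on the Three Rays). *For every $a>0$,*
$$\text{(i) }\ \frac{d}{da}OR(a,a)>0,\qquad\text{(ii) }\ \frac{d}{da}OR(a,-a)>0,\qquad\text{(iii) }\ \frac{\partial\, OR}{\partial b}(a,ka)<0.$$

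## 4 Consequences for Dependence Measures

### 4.1 Tetrachoric Correlation

Theorem 3.1 describes completely what an odds ratio reveals about the latent correlation.

**Corollary 4.1** (Exact Range). *Let $\psi>1$. The tetrachoric correlations of the tables with odds ratio $\psi$ form the interval*
$$\Big(0,\ \cos\frac{\pi}{1+\sqrt\psi}\,\Big].$$
*The right endpoint is attained only by the table whose margins both equal $1/2$.*

The case $\psi<1$ follows by reflection. Thus the cosine formula overstates the absolute latent correlation whenever the table is dependent and at least one margin differs from $1/2$. Among all upper bounds that use only the odds ratio, it is the best possible one. In the other direction, the odds ratio determines nothing beyond the sign of the correlation.

Bonett and Price (2005) replace $\sqrt{OR}$ in (1) by $OR^{\,c}$, with an empirically calibrated exponent $c\le1/2$ that depends on the margins. Corollary 4.1 shows that the exact exponent does lie in $(0,1/2]$ for every dependent table, and that it equals $1/2$ only for the median split.

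The corollary also yields inference that does not require the margins, which matters in case-control studies. Write $f(\psi):=\cos(\pi/(1+\sqrt\psi))$. This function is increasing, and $TC$ always lies between $0$ and $f(OR)$. Hence any confidence interval $[\psi_1,\psi_2]$ for the odds ratio gives the interval $[\min(0,f(\psi_1)),\max(0,f(\psi_2))]$ for the latent correlation, with at least the same coverage.

### 4.2 Yule's Coefficients

For $\gamma>0$, let
$$Q_\gamma:=\frac{OR^{\gamma}-1}{OR^{\gamma}+1}.$$
Then $Q=Q_1$ is Yule's coefficient of association and $Y=Q_{1/2}$ is his coefficient of colligation. Digby (1983) approximates $TC$ by $Q_{3/4}$, and Edwards and Edwards (1984) approximate it by $Q_{\pi/4}$.

**Corollary 4.2** (Ordering of the Classical Coefficients). *Every table with positive entries and $OR\ne1$ satisfies*
$$|TC|\le\sin\Big(\frac\pi2|Y|\Big)<|Q|.$$
*For every $\gamma\in(0,1)$, there is a table with $|TC|>|Q_\gamma|$.*

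So Yule's $Q$ always exceeds Pearson's coefficient in absolute value, and $\gamma=1$ is the smallest exponent with this property. The first inequality can also be read as $|Y|\ge\frac2\pi\arcsin|TC|$. That is, $|Y|$ is at least as large as the absolute value of Kendall's tau of the latent distribution, wherever the thresholds are placed.

### 4.3 The Plackett Copula

For $\psi>1$, the Plackett copula is
$$P_\psi(u,v):=\frac{S-\sqrt{S^2-4\psi(\psi-1)uv}}{2(\psi-1)},\qquad S:=1+(\psi-1)(u+v).$$
For $u,v\in(0,1)$, it is the value of $p_{11}$ for which the table with margins $u,v$ has odds ratio $\psi$ (Plackett, 1965).

**Corollary 4.3** (Concordance Ordering). *Let $0<\rho<1$ and $\psi>1$. Then $P_\psi\le C_\rho$ on $[0,1]^2$ if and only if $\psi\le\psi_\rho$. The inequality $P_{\psi_\rho}\le C_\rho$ is strict on $(0,1)^2$, except at $(1/2,1/2)$.*

This is a closed-form lower bound on the bivariate normal distribution function that is valid for all margins. It is exact at the center and on the boundary of the unit square. It also shows that, when the two families are matched at the medians, the normal copula has at least as large a value of every measure of concordance.

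### 4.4 The Role of Normality

For equal thresholds, the lower bound extends to all normal scale mixtures, which include the bivariate Student distributions. For opposite thresholds it does not.

**Proposition 4.4** (Scale Mixtures). *Let $R>0$ be a random variable independent of $(Z_1,Z_2)$, and let $OR_R(a,b)$ be the odds ratio of the events $\{RZ_1\le a\}$ and $\{RZ_2\le b\}$.*

*(i) For every $a\in\mathbb R$, it holds that $OR_R(a,a)\ge OR_R(0,0)=\psi_\rho$.*

*(ii) There is a two-point distribution of $R$ for which $OR_R(1,-1)<1$.*

Hence Theorem 3.1 cannot be deduced from elliptical symmetry alone.

## 5 An Upper Bound for Equal Margins

Corollary 4.3 bounds the normal copula from below. We now bound its diagonal from above. By radial symmetry, it suffices to consider $u<1/2$. Let $g(u):=\Phi\big(t\,\Phi^{-1}(u)\big)$. Meyer (2009, Theorem 5.2) proves
$$(1+\tau)\,u\,g(u)\le C_\rho(u,u)\le(1+\rho)\,u\,g(u),$$
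where the upper bound had been discussed by Willink (2004), and shows that both constants are optimal. On the basis of plots, he conjectures in the same section that the linear interpolation between the two constants is still an upper bound. This is correct.

**Theorem 5.1** (Meyer's Conjecture). *For $0<\rho<1$ and $0<u<1/2$,*
$$C_\rho(u,u)<u\,g(u)\,\big(1+\rho-2(\rho-\tau)u\big).$$

Since $\rho>\tau$, this improves the previous upper bound for every such $u$, and it becomes an equality at $u=1/2$. Together with Corollary 4.3, it encloses the diagonal of the normal copula between two explicit functions that agree at $u=0$ and $u=1/2$.

## 6 Conclusion

Among all dichotomizations of a positively correlated normal distribution, the median split has the smallest odds ratio, and it is the only stationary point. For practice, this means that Pearson's cosine formula should be reported as an upper bound on the absolute latent correlation unless the margins are known to be close to $1/2$. As such, it holds for all margins and cannot be improved. No positive lower bound is available from the odds ratio alone.

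We have shown that the odds ratio increases along the two diagonals, but we have not shown that it increases along every ray from the origin. This remains a question for future work, as does a characterization of the other distributions for which the median split is extremal.

# Appendix

## A Proofs

### A.1 Proofs for the Results in Section 2

*Proof of Lemma 2.2.* By (5),
$$V(\sqrt\xi)=\frac1\pi\int_0^1\frac{\exp\big(-\xi(1+z^2)/2\big)}{1+z^2}\,dz.$$
The second derivative of the logarithm of this expression is the variance of $(1+z^2)/2$ under the probability density on $[0,1]$ that is proportional to the integrand. This variance is positive. $\square$

*Proof of Lemma 2.3.* Put $F(z):=\exp(-x^2z^2/2)$ and $w(z):=1/(1+z^2)$, and abbreviate $E=E(x,c)$ and $N=N(x,c)$. Since $e(cx)=\sqrt{2/\pi}\,x\int_0^cF$, we have
$$\frac{E}{1-E}=\frac{\int_0^cF}{\int_c^1F},\qquad\frac{N}{1-N}=\frac{\int_0^cwF}{\int_c^1wF}.$$
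On $(0,c)$ it holds that $w(c)<w<1$, and on $(c,1)$ that $1/2<w<w(c)$. Therefore
$$\frac{E}{1-E}<\frac{N}{1-N}<\frac{2E}{1-E}.$$
Applying the increasing map $r\mapsto r/(1+r)$ gives the claim. $\square$

### A.2 Proofs for the Results in Section 3

Throughout, let
$$L:=\log OR,\qquad m_1:=\frac{b-\rho a}{s},\qquad m_2:=\frac{a-\rho b}{s}.$$
Conditioning on $Z_1$ and on $Z_2$, respectively, gives
$$\frac{\partial p_{11}}{\partial a}=\varphi(a)\Phi(m_1),\qquad\frac{\partial p_{11}}{\partial b}=\varphi(b)\Phi(m_2).\tag{7}$$
By Table 2, the derivatives of $p_{10}$, $p_{01}$ and $p_{00}$ with respect to $a$ are $\varphi(a)\Phi(-m_1)$, $-\varphi(a)\Phi(m_1)$ and $-\varphi(a)\Phi(-m_1)$. Using $p_{11}+p_{01}=v$ and $p_{10}+p_{00}=1-v$, we obtain
$$\frac{\partial L}{\partial a}=\varphi(a)\left[\frac{v\,\Phi(m_1)}{p_{11}p_{01}}-\frac{(1-v)\,\Phi(-m_1)}{p_{10}p_{00}}\right].\tag{8}$$
Exchanging the two variables gives
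$$\frac{\partial L}{\partial b}=\varphi(b)\left[\frac{u\,\Phi(m_2)}{p_{11}p_{10}}-\frac{(1-u)\,\Phi(-m_2)}{p_{01}p_{00}}\right].\tag{9}$$

*Proof of Proposition 3.2.* The function $z\mapsto\mathbb P(Z_2>b\mid Z_1=z)=\Phi((\rho z-b)/s)$ is increasing. Hence
$$\mathbb P(\overline B\mid\overline A)\ge\Phi\Big(\frac{\rho a-b}{s}\Big),\qquad\mathbb P(\overline B\mid A)\le\mathbb P(\overline B)=\Phi(-b).$$
The odds ratio is the quotient of the odds of these two conditional probabilities. With $\ell(x):=\log(\Phi(x)/\Phi(-x))$, it follows that
$$L(a,b)\ge\ell\Big(\frac{\rho a-b}{s}\Big)-\ell(-b).$$
Equation (5) implies $V(x)\le\frac14\exp(-x^2/2)$, so that $\ell'=\varphi/V\ge4/\sqrt{2\pi}$. Since $b\le a$, the difference of the two arguments of $\ell$ satisfies
$$\frac{\rho a-(1-s)b}{s}\ge\frac{\rho+s-1}{s}\,a.$$
Finally, $(\rho+s)^2=1+2\rho s>1$. $\square$

*Proof of Proposition 3.3.* Let
$$H:=\frac1{p_{11}}+\frac1{p_{10}}+\frac1{p_{01}}+\frac1{p_{00}},\qquad\Pi:=p_{11}p_{10}p_{01}p_{00}.$$
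The numbers $v/(p_{11}p_{01})$ and $(1-v)/(p_{10}p_{00})$ sum to $H$. Since $\Phi(m_1)+\Phi(-m_1)=1$, the vanishing of (8) therefore gives
$$\Phi(m_1)=\frac{1-v}{H\,p_{10}p_{00}},\qquad\Phi(-m_1)=\frac{v}{H\,p_{11}p_{01}}.$$
Multiplying these equations yields $V(m_1)=V(b)/(H^2\Pi)$. In the same way, the vanishing of (9) yields $V(m_2)=V(a)/(H^2\Pi)$. Hence $V(a)V(m_1)=V(b)V(m_2)$, which is (6).

Next, a direct calculation shows that
$$a^2+m_1^2=b^2+m_2^2=\frac{a^2-2\rho ab+b^2}{s^2}=:D.$$
Define $\Lambda(\xi):=\log V(\sqrt\xi)+\log V(\sqrt{D-\xi})$ on $[0,D]$. As $V$ is even, (6) states that $\Lambda(a^2)=\Lambda(b^2)$. The function $\Lambda$ is symmetric about $D/2$ and, by Lemma 2.2, strictly convex. Consequently, $b^2=a^2$ or $b^2=D-a^2$.

In the first case, $b=\pm a$. In the second case, $m_2^2=a^2$. Since $a\ge|b|$ and $a>0$, we have $m_2>0$, so $m_2=a$. This means $a-\rho b=sa$, that is, $b=ka$. $\square$

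*Proof of Proposition 3.4.* For differentiable functions $V$ and $q>0$, we use twice the formula
$$\Big(\frac{V-q}{q^2}\Big)'=\frac{V'q-q'(2V-q)}{q^3}.\tag{10}$$

(i) On the ray $b=a$, we have $m_1=m_2=ta$ and $p_{10}=p_{01}=:q(a)$. By (7),
$$q'(a)=\varphi(a)-2\varphi(a)\Phi(ta)=-\varphi(a)e(ta).$$
Since $q(a)\to0$ as $a\to\infty$, equations (4) and (5) give $q=2T(a,t)=NV$. Here, $V=V(a)$, $N=N(a,t)$ and $E=E(a,t)$. Further,
$$OR(a,a)=\frac{(u-q)(1-u-q)}{q^2}=1+\frac{V-q}{q^2}.$$
Using (10), $V'=-\varphi(a)e(a)$ and $e(ta)=E\,e(a)$, we get
$$\frac{d}{da}OR(a,a)=\frac{\varphi(a)\,e(a)\,V}{q^3}\,\big[2E-(1+E)N\big].$$
This is positive by the upper bound in Lemma 2.3.

(ii) On the ray $b=-a$, we have $m_1=-a/t$, $m_2=a/t$ and $p_{11}=p_{00}=:q(a)$. Put $x:=e(a/t)$ and $y:=e(a)$. By (7),
$$q'(a)=\varphi(a)\big[\Phi(-a/t)-\Phi(a/t)\big]=-\varphi(a)\,x.$$
By (4), the function $a\mapsto(1-xy)/2-2T(a/t,t)$ has the derivative
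$$-\frac{\varphi(a/t)\,y}{t}-\varphi(a)\,x+\frac{\varphi(a/t)\,y}{t}=-\varphi(a)\,x.$$
Both this function and $q$ vanish as $a\to\infty$, so they coincide. With $N=N(a/t,t)$ and $E=E(a/t,t)=y/x$, we thus have
$$q=\frac{1-xy}{2}-\frac{N(1-x^2)}{4}.$$
In the present case, $1/OR(a,-a)=1+(V-q)/q^2$, where $V=V(a)=(1-y^2)/4$ and $V'=-\varphi(a)y$. Formula (10) gives
$$\frac{d}{da}\,\frac1{OR(a,-a)}=\frac{\varphi(a)}{q^3}\left[\frac{x(1-y^2)}{2}-(x+y)\,q\right].$$
We insert the expression for $q$ and use $x(1-y^2)-(x+y)(1-xy)=-y(1-x^2)$. The bracket becomes
$$\frac{1-x^2}{4}\big[(x+y)N-2y\big]=\frac{x(1-x^2)}{4}\big[(1+E)N-2E\big].$$
This is negative by the upper bound in Lemma 2.3.

(iii) On the ray $b=ka$, we have $m_1=-ka$ and $m_2=a$. Let $\sigma(a):=p_{11}-uv$. By (7),
$$\sigma'(a)=\varphi(a)\big[\Phi(-ka)-\Phi(ka)\big]+k\varphi(ka)\big[\Phi(a)-\Phi(a)\big]=-\varphi(a)\,e(ka).$$
Since $\sigma(a)\to0$ as $a\to\infty$, we get $\sigma=2T(a,k)=Nu(1-u)$. Now $N=N(a,k)$ and $E=E(a,k)$. The conditional probabilities of $B$ are therefore
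$$\pi_1:=\mathbb P(B\mid A)=v+N(1-u),\qquad\pi_0:=\mathbb P(B\mid\overline A)=v-Nu.$$
Hence $\pi_1-\pi_0=N>0$. By the lower bound in Lemma 2.3,
$$1-\pi_0-\pi_1=N\,e(a)-e(ka)=e(a)(N-E)>0.$$
It follows that
$$\pi_1(1-\pi_1)-\pi_0(1-\pi_0)=(\pi_1-\pi_0)(1-\pi_0-\pi_1)>0.$$
Because $\Phi(m_2)=u$, equation (9) reads
$$\frac{\partial L}{\partial b}(a,ka)=\varphi(ka)\left[\frac1{\pi_1(1-\pi_1)}-\frac1{\pi_0(1-\pi_0)}\right],$$
which is negative. $\square$

*Proof of Theorem 3.1.* By (2), every stationary point other than the origin can be mapped to one with $a\ge|b|$ and $a>0$. Proposition 3.3 places such a point on one of three rays, and Proposition 3.4 shows that none of them contains a stationary point.

By Proposition 3.2 and (2), $OR(a,b)\to\infty$ as $\max(|a|,|b|)\to\infty$. Thus $OR$ attains its minimum. Every minimizer is stationary and hence equals the origin. Together with (3), this proves (i) and (ii). Part (iii) follows from Proposition 3.4. Part (iv) follows from (ii), Proposition 3.2 and continuity. $\square$

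### A.3 Proofs for the Results in Section 4

*Proof of Corollary 4.1.* For fixed margins, the odds ratio is strictly increasing in $p_{11}$ and hence in $\rho$. So a table with odds ratio $\psi>1$ has $TC>0$. By Theorem 3.1(iv), a given $\rho\in(0,1)$ occurs together with $\psi$ if and only if $\psi_\rho\le\psi$. By (3), this is equivalent to $\rho\le\cos(\pi/(1+\sqrt\psi))$. The statement on the endpoint is the equality case of Theorem 3.1(ii). $\square$

*Proof of Corollary 4.2.* By reflection, we may assume $OR>1$. Since $\pi/(1+\sqrt{OR})=\frac\pi2(1-Y)$, the first inequality follows from Corollary 4.1.

For the second, let $r:=\tan(\pi Y/4)$. Strict convexity of the tangent on $[0,\pi/4]$ gives $r<Y$. As $z\mapsto2z/(1+z^2)$ is strictly increasing on $[0,1]$, we obtain
$$\sin\frac{\pi Y}{2}=\frac{2r}{1+r^2}<\frac{2Y}{1+Y^2}=Q.$$

For the last claim, consider tables with margins $1/2$ and odds ratio $\psi\to\infty$. By (3), $1-TC\sim\pi^2/(2\psi)$, whereas $1-Q_\gamma\sim2\psi^{-\gamma}$. If $\gamma<1$, then $TC>Q_\gamma$ for all sufficiently large $\psi$. $\square$

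*Proof of Corollary 4.3.* On the boundary of the unit square, all copulas coincide. For $u,v\in(0,1)$, the odds ratio is strictly increasing in $p_{11}$. Hence $C_\rho(u,v)-P_\psi(u,v)$ has the same sign as $OR(\Phi^{-1}(u),\Phi^{-1}(v))-\psi$. Both claims now follow from Theorem 3.1(ii). $\square$

*Proof of Proposition 4.4.* (i) The median split does not depend on $R$, so $OR_R(0,0)=\psi_\rho$. For $\psi=\psi_\rho$, the function
$$\delta(u):=P_\psi(u,u)=\frac{1+2(\psi-1)u-\sqrt{1+4(\psi-1)u(1-u)}}{2(\psi-1)}$$
is convex on $[0,1]$, because the square root of a positive concave function is concave. Let $U:=\Phi(a/R)$. Both events have probability $\mathbb EU$. By Corollary 4.3 and Jensen's inequality, their joint probability satisfies
$$\mathbb E\,C_\rho(U,U)\ge\mathbb E\,\delta(U)\ge\delta(\mathbb EU).$$
Hence their odds ratio is at least $\psi_\rho$.

(ii) Let $R=1/\varepsilon$ with probability $\lambda\in(0,1)$ and $R=\varepsilon$ otherwise. As $\varepsilon\to0$, the cells for the thresholds $(1,-1)$ satisfy
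$$p_{11},\,p_{00}\to\frac{\lambda(1+\tau)}4,\qquad p_{01}\to\frac{\lambda(1-\tau)}4,\qquad p_{10}\to1-\lambda+\frac{\lambda(1-\tau)}4.$$
The limiting odds ratio is $\lambda(1+\tau)^2/\big[(1-\tau)(4-\lambda(3+\tau))\big]$. It is smaller than 1 for small $\lambda$. Fixing such a $\lambda$ and then a small $\varepsilon$ proves the claim. $\square$

### A.4 Proof for the Result in Section 5

Let $h(x):=\varphi(x)/\Phi(-x)$ be the normal hazard rate, which satisfies $h'=h(h-x)$. For a standard normal variable $Z$, we have $h(x)=\mathbb E[Z\mid Z>x]$ and $1-h'(x)=\operatorname{Var}(Z\mid Z>x)$. Thus $h(x)>x$ and $h'(x)<1$; see also Sampford (1953). We need the following lemma.

**Lemma A.1.** *For $0<t<1$, the function*
$$W(z):=\frac{t\,\big[h(tz)-t\,h(z)\big]}{\varphi(z)}$$
*is positive and strictly increasing on $[0,\infty)$.*

*Proof.* We have $W(0)=2t(1-t)>0$. Fix $z>0$ and put $K(x):=h'(x)+z^2h(x)/x$ for $0<x\le z$. Differentiation gives
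$$W'(z)=\frac{t^2\,\big[K(tz)-K(z)\big]}{\varphi(z)},$$
so it suffices to show that $K$ is strictly decreasing.

From $h'=h(h-x)$, we get $h''=h'(2h-x)-h$. Moreover, $xh'-h<x-h<0$ and $z^2/x^2\ge1$. Therefore
$$K'(x)=h''+\frac{z^2}{x^2}\,(xh'-h)\le h''+xh'-h=2h\,(h'-1)<0.\qquad\square$$

*Proof of Theorem 5.1.* Put $\kappa:=2(\rho-\tau)$. It is positive because the arcsine is strictly convex on $[0,1]$. Consider
$$G(u):=u\,g(u)\,(1+\rho-\kappa u)-C_\rho(u,u),\qquad0<u\le\tfrac12.$$
Then $G(u)\to0$ as $u\to0$, and $G(1/2)=0$ by Sheppard's formula. By (7), the derivative of $C_\rho(u,u)$ is $2g(u)$.

Let $z:=-\Phi^{-1}(u)\ge0$. Then $g(u)=\Phi(-tz)$, $g'(u)=t\varphi(tz)/\varphi(z)$ and $u\,h(z)=\varphi(z)$. Hence
$$\frac{u\,g'(u)}{g(u)}=\frac{t\,h(tz)}{h(z)}=t^2+u\,W(z).$$
Using $(1+\rho)t^2=1-\rho$, we obtain
$$\frac{G'(u)}{g(u)}=\rho-1-2\kappa u+\big(t^2+uW(z)\big)(1+\rho-\kappa u)=u\,\Big[(1+\rho-\kappa u)\,W(z)-\kappa\,(2+t^2)\Big].$$
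The factor $1+\rho-\kappa u$ is decreasing in $u$ and is at least $1+\tau>0$. By Lemma A.1, $W(z)$ is positive and strictly decreasing in $u$. The bracket is therefore strictly decreasing on $(0,1/2)$.

Since $G$ vanishes at both ends of the interval, the bracket has a zero inside it by Rolle's theorem. Thus $G'$ is positive before this zero and negative after it, and $G>0$ on $(0,1/2)$. $\square$
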